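# Motion induced radiation from an atom facing a mirror, to all orders in the coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a neutral atom, modelled as a harmonic oscillator, that moves in front of a perfect plane mirror. Its vacuum decay probability has so far been evaluated to the lowest order in the atom-field coupling. For a scalar field with Dirichlet or Neumann conditions we obtain it exactly in both the coupling and the trajectory, in terms of the Green function of a delay equation. The result reduces to a single integral for small departures, and also for circular motion parallel to the mirror at any radius and speed. We derive the corresponding pair emission amplitudes, and extend the small-departure result to the electromagnetic field. The lowest-order formulas turn out not to be uniformly valid, however weak the coupling. For an atom of frequency $\Omega$ oscillating normally to the mirror, at a distance $a\ll1/\Omega$, they miss a resonance at $2\Omega$. Its height exceeds their prediction by a coupling-independent factor of order $(\Omega a)^{-6}$ for the scalar field and $(\Omega a)^{-10}$ for the electromagnetic one.

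## I. Introduction

A neutral body that accelerates through the vacuum can radiate. This dynamical Casimir effect [1] has a microscopic version, in which the body is a single atom. In free space, an atom oscillating faster than its transition frequency $\Omega$ becomes excited and emits a photon, while a slower one emits photon pairs [2]. For a scalar model, these two processes were obtained in Ref. [3] as the terms of order $g^2$ and $g^4$ in the effective action, $g$ being the atom-field coupling.

A nearby mirror modifies the radiation. Fosco, Lombardo and Mazzitelli [4] computed the imaginary part of the effective action, and the angular distribution of the emitted particle, for Dirichlet and Neumann planes. They worked to order $g^2$, and evaluated their expressions to second order in the departure of the atom from its mean position. They later treated the electromagnetic (EM) field at the same orders [5]. In this approximation nothing is emitted below a threshold at $\Omega$, the excited state does not decay, and the atom does not feel the field of its own image.

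Some nonperturbative results are available in related settings. The field of an oscillator on a prescribed worldline can be eliminated exactly in free space [6], and this has been applied to oscillatory motion [7]. For a *static* oscillator near a Dirichlet plane, the same elimination produces a delay equation [8]. A structureless point scatterer making small oscillations in free space was treated at arbitrary coupling in Ref. [9], and general scattering formulas for motion induced radiation were given in Ref. [10]. It is also known that modulating the atom-surface interaction can excite an atom [11], or drive a molecule parametrically [12]. To our knowledge, the vacuum decay probability of a moving atom facing a mirror has not been obtained beyond the leading order in its coupling to the field.

In this paper we combine the elimination method of Refs. [6, 8] with a Bogoliubov transformation, and remove both approximations of Ref. [4]. The main results are:

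- an exact formula for any coupling and trajectory, Eq. (9);
- its evaluation for small departures, Eqs. (16) and (17), and for circular motion, Eq. (27);
- the EM kernel to all orders in the polarizability, Eq. (38).

Section II deals with the effective action of the scalar model. In Sec. III we find the transition amplitudes and check that they reproduce the decay probability. Section IV treats the EM field, and Sec. V contains our conclusions. A convergence estimate is proved in the Appendix.

## II. The effective action

We set $\hbar=c=1$. The mirror is the plane $z=0$, and $\sigma=-1$ or $\sigma=+1$ labels Dirichlet or Neumann conditions. The atom follows a smooth timelike worldline $x(\tau)=(t,\mathbf r)$ in $z>0$, where $\tau$ is its proper time. Except in Sec. II F, it is at rest at height $a$ outside a finite time interval. The action is

$$
\mathcal S=\frac12\int_{z>0} d^4x\,\partial_\mu\phi\,\partial^\mu\phi+\int d\tau\Big[\frac m2(\dot q^2-\Omega_0^2q^2)+g\,q\,\phi(x(\tau))\Big].\tag{1}
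$$

This is the model of Ref. [4] with $dt$ replaced by $d\tau$. The difference is quadratic in the velocity. It does not affect the decay probability at second order in the departure, since that probability is the square of a first-order amplitude.

The Heisenberg equation for the field gives $\phi=\phi_{\rm in}+g\int d\tau'\,G_R(x,x(\tau'))\,q(\tau')$, with

$$
G_R(x,x')=\frac{\theta(t-t')}{2\pi}\Big[\delta\big((x-x')^2\big)+\sigma\,\delta\big((x-\bar x')^2\big)\Big],\tag{2}
$$

where a bar denotes reflection in the mirror. We regulate the first term by subtracting $\epsilon^2$ from its argument. On the worldline $(x-x')^2=(\tau-\tau')^2+O((\tau-\tau')^4)$, so this term contributes $g(q/\epsilon-\dot q)/4\pi+O(\epsilon)$ to $\phi$, whatever the acceleration. Defining

$$
\lambda=\frac{g^2}{4\pi m},\qquad \Omega^2=\Omega_0^2-\frac{\lambda}{\epsilon}>0,
$$

and letting $\epsilon\to0$ at fixed $\Omega$, we find

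$$
Lq\equiv\ddot q+\lambda\dot q+\Omega^2q-\sigma\lambda\,\frac{q(\tau_r)}{\rho}=\frac gm\,\phi_{\rm in}(x(\tau)).\tag{3}
$$

Here $\tau_r(\tau)$ is the retarded proper time on the image worldline, and $\rho=[x(\tau)-\bar x(\tau_r)]\cdot\dot{\bar x}(\tau_r)$.

For an atom at rest, $L$ multiplies $e^{-i\omega t}$ by

$$
D(\omega)=\Omega^2-\omega^2-i\lambda\omega-\sigma\lambda\,\frac{e^{2i\omega a}}{2a}\equiv\frac1{\chi(\omega)} .\tag{4}
$$

If $\omega=u+iv$ with $u>0$ and $v\ge0$, then

$$
-\mathrm{Im}\,D=2uv+\lambda\Big[u+\sigma e^{-2av}\,\frac{\sin2au}{2a}\Big]>0 .
$$

Moreover, $D(-\omega^*)=D(\omega)^*$, and $D(iv)$ is real and increasing in $v$. Therefore $D$ has no zeros in the closed upper half plane if and only if

$$
D_0\equiv D(0)=\Omega^2-\frac{\sigma\lambda}{2a}>0 .\tag{5}
$$

This is our only restriction on the coupling. For $D_0<0$ there is an exponentially growing mode, and no ground state exists.

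### A. Arbitrary trajectories

Under condition (5), the homogeneous solutions of Eq. (3) die out. Hence $q=(g/m)R\,\phi_{\rm in}$, where $R=L^{-1}$ is the real, retarded Green function of $L$. We expand $\phi_{\rm in}$ in the modes

$$
u_{\mathbf k}=e^{-ikt}f_{\mathbf k}(\mathbf x),\qquad
f_{\mathbf k}=\frac{e^{i\mathbf k_\parallel\cdot\mathbf x_\parallel}}{\sqrt{4\pi^3k}}\times\begin{cases}\sin k_zz,&\sigma=-1,\\ \cos k_zz,&\sigma=+1,\end{cases}\tag{6}
$$

with $k=|\mathbf k|$ and $k_z>0$. The state annihilated by all the $a^{\rm in}_{\mathbf k}$ is the ground state of the *coupled* system before the motion starts. The same construction with advanced Green functions defines $a^{\rm out}_{\mathbf k}$ and the final ground state. The effective action is given by $e^{i\Gamma}=\langle0_{\rm out}|0_{\rm in}\rangle$.

The retarded and advanced functions differ by $i$ times the free commutator, so that $a^{\rm out}_{\mathbf k}=a^{\rm in}_{\mathbf k}+ig\int d\tau\,u^*_{\mathbf k}\,q$. In terms of the kernel $U(\tau,\mathbf k)=u_{\mathbf k}(x(\tau))$, this reads $a^{\rm out}=\alpha\,a^{\rm in}+\beta\,a^{{\rm in}\dagger}$, with

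$$
\alpha=1+4\pi i\lambda\,U^\dagger RU,\qquad \beta=4\pi i\lambda\,U^\dagger RU^* .\tag{7}
$$

Let $W=UU^\dagger$ be the free Wightman function, image included, restricted to the worldline. From $L-L^T=-4\pi i\lambda(W-W^*)$ we get $R-R^T=4\pi i\lambda R(W-W^*)R^T$. It follows that $\alpha\alpha^\dagger-\beta\beta^\dagger=1$, as required.

In the Appendix we prove that the mean number of emitted particles, $\mathrm{Tr}\,\beta\beta^\dagger$, is finite. We can then use a standard result [13]: a Bogoliubov transformation with this property is unitarily implementable, and

$$
|0_{\rm in}\rangle=e^{i\Gamma}\exp\Big(\tfrac12\,a^{{\rm out}\dagger}Z\,a^{{\rm out}\dagger}\Big)|0_{\rm out}\rangle,\qquad Z=\beta(\alpha^*)^{-1},\tag{8}
$$

with $|e^{i\Gamma}|^2=\det(1+\beta\beta^\dagger)^{-1/2}$. We conclude that

$$
\boxed{\;\mathrm{Im}\,\Gamma=\frac14\,\mathrm{Tr}\log(1+\beta\beta^\dagger)=\frac14\,\mathrm{Tr}\log\big[1+(4\pi\lambda)^2\,W R\,W^*R^T\big].\;}\tag{9}
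$$

The second form follows by cycling $U$ through the trace, and involves only kernels on the worldline. The vacuum decay probability is $1-e^{-2\,\mathrm{Im}\,\Gamma}$. No expansion in the coupling, the amplitude or the velocity has been made.

### B. Small departures

Let $\mathbf r(t)=\mathbf r_0+\mathbf y(t)$, with $\mathbf r_0=(0,0,a)$ and $\tilde{\mathbf y}(\nu)=\int dt\,e^{i\nu t}\mathbf y(t)$. We denote the sum over directions at a fixed frequency by $\langle X\rangle=4\pi^2\int d^3k\,\delta(k-\omega)X$. The modes satisfy

$$
\langle f(\mathbf x)f^*(\mathbf x')\rangle=\frac{\sin\omega|\mathbf x-\mathbf x'|}{|\mathbf x-\mathbf x'|}+\sigma\,\frac{\sin\omega|\mathbf x-\bar{\mathbf x}'|}{|\mathbf x-\bar{\mathbf x}'|}.
$$

Differentiating at $\mathbf r_0$, and writing $\xi=\omega a$, we obtain

$$
\begin{aligned}
A&\equiv\langle|f|^2\rangle=\omega\Big[1+\sigma\frac{\sin2\xi}{2\xi}\Big],\\
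B_\parallel&\equiv\langle|\partial_xf|^2\rangle=\omega^3\Big[\frac13-\sigma\Big(\frac{\cos2\xi}{4\xi^2}-\frac{\sin2\xi}{8\xi^3}\Big)\Big],\\
B_\perp&\equiv\langle|\partial_zf|^2\rangle=\omega^3\Big[\frac13-\sigma\Big(\frac{\sin2\xi}{2\xi}+\frac{\cos2\xi}{2\xi^2}-\frac{\sin2\xi}{4\xi^3}\Big)\Big].
\end{aligned}\tag{10}
$$

The only nonzero mixed sum is $\langle f\,\partial_zf^*\rangle=\sigma\,\mathrm{Im}\,h$, where

$$
h(\omega)=\frac{d}{d\ell}\frac{e^{i\omega\ell}}{\ell}\bigg|_{\ell=2a}=\frac{e^{2i\omega a}(2i\omega a-1)}{4a^2}.\tag{11}
$$

Note also that $\mathrm{Im}\,\chi=\lambda A|\chi|^2$.

The coefficient $\beta$ vanishes for a static atom. To first order in $\mathbf y$, the distance between the atom at time $t$ and its image at time $t'$ is $2a+y_z(t)+y_z(t')$. Thus $\delta L=-\sigma\lambda(y_z\hat h+\hat h\,y_z)$, where $\hat h$ multiplies $e^{-i\omega t}$ by $h(\omega)$. Varying the three factors in Eq. (7), with $\delta R=-R\,\delta L\,R$, gives

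$$
\beta_{12}=4\pi i\lambda\,\tilde y^j(k_1+k_2)\big[F^j_1\,\chi_2^*f_2^*+\chi_1f_1^*\,\tilde F^j_2\big].\tag{12}
$$

The subscripts refer to the momenta $\mathbf k_1$ and $\mathbf k_2$, the modes are evaluated at $\mathbf r_0$, and

$$
F^j=\partial_jf^*+\sigma\lambda\,\delta^j_z\,h\chi f^* .\tag{13}
$$

The quantity $\tilde F^j$ is the same expression with $h\chi$ replaced by $(h\chi)^*$.

Any two complex numbers $h$ and $\chi$ satisfy

$$
\mathrm{Im}(h\chi)=\chi^*\,\mathrm{Im}\,h+h\,\mathrm{Im}\,\chi,\qquad
\mathrm{Im}(h^2\chi)=2\,\mathrm{Re}(h\chi)\,\mathrm{Im}\,h+|h|^2\,\mathrm{Im}\,\chi .
$$

With these identities, the sums over directions become

$$
\langle|\chi f|^2\rangle=\frac{\mathrm{Im}\,\chi}{\lambda},\qquad
\langle F^z\chi^*f\rangle=\sigma\,\mathrm{Im}(h\chi),\qquad
\langle|F^z|^2\rangle=B_\perp+\lambda\,\mathrm{Im}(h^2\chi).\tag{14}
$$

All three are real, so they are unchanged when $h$ and $\chi$ are conjugated, as they are for the second particle in Eq. (12). Inserting them in $\mathrm{Im}\,\Gamma\simeq\frac14\int d^3k_1d^3k_2\,|\beta_{12}|^2$, we arrive at

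$$
\mathrm{Im}\,\Gamma=\frac12\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\Big[\mu_\parallel(|\nu|)\,|\tilde{\mathbf y}_\parallel(\nu)|^2+\mu_\perp(|\nu|)\,|\tilde y_z(\nu)|^2\Big],\tag{15}
$$

where, with $k'=\nu-k$,

$$
\boxed{\;\mu_\parallel(\nu)=\frac\lambda\pi\int_0^\nu dk\;B_\parallel(k')\,\mathrm{Im}\,\chi(k),\;}\tag{16}
$$

$$
\boxed{\;\mu_\perp(\nu)=\frac\lambda\pi\int_0^\nu dk\,\Big\{\big[B_\perp+\lambda\,\mathrm{Im}(h^2\chi)\big](k')\;\mathrm{Im}\,\chi(k)+\lambda\,\mathrm{Im}(h\chi)(k)\;\mathrm{Im}(h\chi)(k')\Big\}.\;}\tag{17}
$$

These integrals of elementary functions are exact in $g$. For an oscillation $y_0\cos\nu t$, the decay rate is $\mu(\nu)y_0^2/2$. There is no threshold, since pairs are emitted at every $\nu>0$.

Far from the mirror, both kernels tend to $(\lambda/3\pi)\int_0^\nu dk\,k'^3\,\mathrm{Im}\,\chi(k)$. For $\nu<\Omega$, the expansion of this expression in $\lambda$ starts with the integral $\int_0^\nu dk\,k\,k'^3/(\Omega^2-k^2)^2$ found in Ref. [3]. At low frequencies it behaves as $\lambda^2\nu^5/(60\pi\Omega^4)$.

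### C. Weak coupling and the resonance at $2\Omega$

We now let $\lambda\to0$ at fixed $a$ and $\Omega$, with $\nu$ in a compact subset of $(0,\infty)$ that does not contain $\Omega$. The only zeros of $D$ near the real axis are $k_*$ and $-k_*^*$, where

$$
k_*=\Omega-\frac{\lambda}{2\Omega}\Big[\sigma\,\frac{\cos2\Omega a}{2a}+iA(\Omega)\Big]+O(\lambda^2).\tag{18}
$$

Writing $\mathrm{Im}\,X(k)=[X(k)-X(-k)]/2i$ for $X=\chi$, $h\chi$ and $h^2\chi$ makes the integrands meromorphic in $k$. None of their poles is near an endpoint.

In the terms with a single factor $\chi$, the contour can be moved away from the pole. These terms are therefore analytic in $\lambda$, and their leading part follows from $\mathrm{Im}\,\chi\to(\pi/2\Omega)\,\delta(k-\Omega)$.

The terms with two factors $\chi$ are $O(\lambda^2)$ unless the contour is pinched. A pinch occurs only for $\nu$ near $2\Omega$, in the contribution

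$$
-\frac{\lambda^2}{2\pi}\,\mathrm{Re}\int_0^\nu dk\,\big[h(k')^2+h(k)h(k')\big]\chi(k)\chi(k'),
$$

whose poles $k_*$ and $\nu-k_*$ lie on opposite sides of the real axis. Near the first one, $\chi(k)\simeq1/[2\Omega(k_*-k)]$. Moving the contour above both poles gives

$$
2\pi i\;\frac{2h(\Omega)^2+O(\lambda+|\nu-2\Omega|)}{4\Omega^2\,(2k_*-\nu)}+O(1)
$$

for the integral. Since $A(\Omega)>0$, we have $|2k_*-\nu|\geq c\,(\lambda+|\nu-2\Omega|)$ for some constant $c>0$. Hence, uniformly in $\nu$,

$$
\begin{aligned}
\mu_\parallel&=\frac{\lambda}{2\Omega}\,\theta(\nu-\Omega)\,B_\parallel(\nu-\Omega)+O(\lambda^2),\\
\mu_\perp&=\frac{\lambda}{2\Omega}\,\theta(\nu-\Omega)\,B_\perp(\nu-\Omega)+\frac{\lambda^2}{2\Omega^2}\,\mathrm{Im}\,\frac{h(\Omega)^2}{2k_*-\nu}+O(\lambda^2).
\end{aligned}\tag{19}
$$

The first term in each line, which we call $\mu^{(1)}$, is the result of Ref. [4]. The kernels printed there are larger by an overall factor of 2, which enters when the integral over $\nu>0$ is extended to the whole line. Our normalization agrees with the differential probabilities of that paper, as shown in Sec. III.

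The additional term in $\mu_\perp$ is a Fano resonance. It arises because the motion modulates the frequency shift due to the image, which creates two quanta of the oscillator at once. Its width is of order $\lambda$, and so is its height. At its center $\nu_*=2\,\mathrm{Re}\,k_*$,

$$
\lim_{\lambda\to0}\frac{\mu_\perp(\nu_*)}{\mu^{(1)}_\perp(\nu_*)}=1+\frac{\mathrm{Re}\,[h(\Omega)^2]}{A(\Omega)\,B_\perp(\Omega)} .\tag{20}
$$

For a fixed pulse $\mathbf y(t)$, the resonance is a correction of order $g^4$. For a steady oscillation at $\nu_*$, it changes the rate already at order $g^2$.

The amplitudes for which Eq. (20) applies can be estimated by averaging the homogeneous equation $Lq=0$. We set $y_z=y_0\cos\nu_*t$ and $q=c(t)e^{-i\nu_*t/2}+\mathrm{c.c.}$ To first order in $\lambda$ and $y_0$,

$$
\dot c=-\frac{\lambda}{2\Omega}\big[A\,c-i\sigma y_0\,\mathrm{Re}\,h\;c^*\big].
$$

In this approximation there is a parametric instability, of the kind discussed in Ref. [12], above the coupling-independent amplitude $y_c=A(\Omega)/|\mathrm{Re}\,h(\Omega)|$. The quadratic formula (15) should thus be used at resonance only for $y_0\ll y_c$. Equation (9) has no such restriction.

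### D. Dirichlet mirror

For $\sigma=-1$, condition (5) holds at every distance and coupling. When $\omega a\ll1$,

$$
A\simeq\tfrac23\omega^3a^2,\qquad B_\perp\simeq\tfrac23\omega^3,\qquad B_\parallel\simeq\tfrac2{15}\omega^5a^2,\qquad
\mathrm{Re}\,h\simeq-\frac1{4a^2},\qquad \mathrm{Im}\,h\simeq-\tfrac23\omega^3a .
$$

Close to the mirror, the ratio (20) therefore becomes

$$
\frac{\mu_\perp(\nu_*)}{\mu_\perp^{(1)}(\nu_*)}\simeq\frac{9}{64\,(\Omega a)^6},\tag{21}
$$

which is about $10^5$ for $\Omega a=0.1$. The same expansions, inserted in Eqs. (16) and (17), give the limit $\nu\to0$ at any coupling:

$$
\mu_\parallel\simeq\frac{\lambda^2a^4\,\nu^9}{5670\,\pi D_0^2},\qquad
\mu_\perp\simeq\frac{2\lambda^2a^2\,\nu^7}{315\,\pi D_0^2}\Big(1+\frac{\lambda}{4aD_0}\Big)^2 .\tag{22}
$$

The mirror thus suppresses slow pair creation relative to the $\nu^5$ law of free space.

### E. Neumann mirror

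For $\sigma=+1$, a ground state exists only when $a>\lambda/2\Omega^2$. The limit $a\to0$ of the lowest-order result therefore has no counterpart at fixed coupling. For $\omega a\ll1$ we now have $A\simeq2\omega$, $B_\parallel\simeq\frac23\omega^3$ and $B_\perp\simeq\frac25\omega^5a^2$. The ratio (20) becomes

$$
\frac{\mu_\perp(\nu_*)}{\mu_\perp^{(1)}(\nu_*)}\simeq\frac{5}{64\,(\Omega a)^6},\tag{23}
$$

and for $\nu\to0$,

$$
\mu_\parallel\simeq\frac{\lambda^2\,\nu^5}{15\,\pi D_0^2},\qquad
\mu_\perp\simeq\frac{\lambda^4\,\nu^3}{12\,\pi a^4D_0^4}.\tag{24}
$$

The leading low-frequency term for perpendicular motion first appears at order $g^8$. It comes entirely from the interaction of the atom with its image.

### F. Circular motion

Equation (9) can be evaluated at finite amplitude for $\mathbf r=(b\cos\nu t,\,b\sin\nu t,\,a)$, with any speed $b\nu<1$. Here $t=\gamma\tau$, with $\gamma=(1-b^2\nu^2)^{-1/2}$. The delay $\Delta$, measured in laboratory time, and the distance $\rho$ are now constants:

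$$
\Delta^2=4a^2+4b^2\sin^2\frac{\nu\Delta}2,\qquad \rho=\gamma\,(\Delta-b^2\nu\sin\nu\Delta).
$$

The operator $L$ multiplies $e^{-i\omega\tau}$ by

$$
D_c(\omega)=\Omega^2-\omega^2-i\lambda\omega-\sigma\lambda\,\frac{e^{i\omega\Delta/\gamma}}{\rho}.\tag{25}
$$

Since $\rho\ge\gamma\Delta(1-b^2\nu^2)=\Delta/\gamma$, the argument that led to Eq. (5) applies again. The system is stable if and only if $\Omega^2>\sigma\lambda/\rho$.

Expanding the modes in Bessel functions shows that $W$ multiplies $e^{-i\omega\tau}$ by $\mathcal A(\omega)/2\pi$, where

$$
\mathcal A(\omega)=\frac1\gamma\sum_{n\in\mathbb Z}\theta(k_n)\,k_n\int_0^1ds\,J_n^2\big(k_nb\sqrt{1-s^2}\big)\big[1+\sigma\cos(2k_nas)\big]\tag{26}
$$

and $k_n=\omega/\gamma+n\nu$. All the operators in Eq. (9) are then diagonal in $\omega$. As usual for a stationary process, the trace becomes $\mathcal T\int d\omega/2\pi$, where $\mathcal T$ is the total proper time. The vacuum decay rate is

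$$
\boxed{\;\frac{2\,\mathrm{Im}\,\Gamma}{\mathcal T}=\int_0^\infty\frac{d\omega}{2\pi}\,\log\Big[1+\frac{4\lambda^2\,\mathcal A(\omega)\,\mathcal A(-\omega)}{|D_c(\omega)|^2}\Big].\;}\tag{27}
$$

Two limits provide checks. For small $b$ and $0<\omega<\nu$, we have $\mathcal A(-\omega)\simeq\frac12b^2B_\parallel(\nu-\omega)$. The rate is then $b^2\mu_\parallel(\nu)$, as expected for two orthogonal oscillations.

For small $\lambda$, the integral is dominated by $\omega\simeq\Omega$. We use $-\mathrm{Im}\,D_c=\lambda[\mathcal A(\omega)-\mathcal A(-\omega)]$, together with

$$
\int dx\,\log\frac{x^2+p_1^2}{x^2+p_2^2}=2\pi(p_1-p_2),\qquad p_1,p_2>0.
$$

The rate then tends to $\lambda\,\mathcal A(-\Omega)/\Omega$, which is the golden-rule excitation rate.

## III. Transition amplitudes

Since the excited atom eventually decays, the final states contain only field quanta. By Eq. (8), they are produced in pairs, with amplitude $Z$.

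To first order in $\mathbf y$ we have $Z=\beta\,\alpha_0^T$, where $\alpha_0$ is the unitary scattering matrix of the static atom. According to Eq. (7), this operation replaces a function $X$ of the second momentum by $X+2i\lambda\chi f^*\langle fX\rangle$. Using $\chi-\chi^*=2i\lambda A|\chi|^2$, we see that it turns $\chi^*f^*$ into $\chi f^*$, and $\tilde F^j$ into $F^j$. Equation (12) becomes

$$
Z_{12}=4\pi i\lambda\,\tilde y^j(k_1+k_2)\big[F_1^j\,\chi_2f_2^*+F_2^j\,\chi_1f_1^*\big],\qquad dP=\tfrac12|Z_{12}|^2\,d^3k_1\,d^3k_2 .\tag{28}
$$

This is also what ordinary first-order perturbation theory in $\mathbf y$ gives. Indeed, Eq. (28) equals $i\int dt\,y^j\langle\mathbf k_1\mathbf k_2|\mathcal F_j|0\rangle$, where $\mathcal F_j=gq\,\partial_j\phi$ is the force on the atom and the states are exact outgoing states of the static problem. Integrating $dP$ with the sums (14) gives twice Eq. (15), so the two descriptions agree at every order in $g$.

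At weak coupling, for $\nu>\Omega$ and away from $\nu=2\Omega$, one of the two particles has frequency close to $\Omega$. It is the one emitted when the excited atom decays. Summing over it leaves

$$
dP=\frac{g^2}{2m\Omega}\,\big|\tilde y^j(k+\Omega)\,\partial_jf^*_{\mathbf k}\big|^2\,d^3k ,
$$

which is the distribution of Ref. [4], written on the half space $k_z>0$.

### A. Dirichlet plane

Let $S_i=\sin k_{iz}a$ and $C_i=\cos k_{iz}a$, with $\tilde{\mathbf y}$ evaluated at $k_1+k_2$. For parallel and perpendicular motion, respectively, Eq. (28) reads

$$
\frac{dP_\parallel}{d^3k_1d^3k_2}=\frac{\lambda^2S_1^2S_2^2}{2\pi^4k_1k_2}\,\big|\tilde{\mathbf y}_\parallel\cdot(\chi_2\mathbf k_1+\chi_1\mathbf k_2)\big|^2,\tag{29}
$$

$$
\frac{dP_\perp}{d^3k_1d^3k_2}=\frac{\lambda^2|\tilde y_z|^2}{2\pi^4k_1k_2}\,\big|\chi_2k_{1z}C_1S_2+\chi_1k_{2z}S_1C_2-\lambda(h_1+h_2)\chi_1\chi_2S_1S_2\big|^2 .\tag{30}
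$$

The last term in Eq. (30) is responsible for the large peak (21). It dominates at resonance when $\Omega a\ll1$, and each particle is then emitted with the pattern $S^2\propto\cos^2\theta$ of a static atom.

### B. Neumann plane

The probabilities follow from Eqs. (29) and (30) by exchanging $S_i\leftrightarrow C_i$ and using the Neumann function $\chi$. For perpendicular motion close to the mirror, the lowest-order pattern is quadrupolar, proportional to $\cos^4\theta$ [4]. At resonance the dominant term contains $C_1^2C_2^2\simeq1$ instead, and the radiation becomes isotropic.

## IV. The electromagnetic field

We now take the model of Ref. [5]. An isotropic oscillator with dipole moment $\mathbf d$ faces a perfect conductor, and is coupled to the field by $\int dt\,\mathbf d\cdot(\mathbf E+\dot{\mathbf r}\times\mathbf B)$. In Heaviside–Lorentz units its free-space polarizability $\chi_0$ is given by

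$$
\chi_0^{-1}=\frac{m}{e^2}(\Omega^2-k^2)-\frac{ik^3}{6\pi}.
$$

This is the usual point-dipole description, valid when the atom is much smaller than $a$ and $1/\nu$. Only frequencies $k\le\nu$ will enter, so its spurious runaway pole plays no role. We assume that the static atom is stable.

The field at $\mathbf r$ of a unit dipole at $\mathbf r'$ is

$$
G_{il}=(k^2\delta_{il}+\partial_i\partial_l)\big[\Phi(|\mathbf r-\mathbf r'|)-s_l\,\Phi(|\mathbf r-\bar{\mathbf r}'|)\big],\qquad \Phi(\ell)=\frac{e^{ik\ell}}{4\pi\ell},\tag{31}
$$

with $s=(1,1,-1)$ and no sum over $l$. Below, primes on $\Phi$ denote derivatives at $\ell=2a$, and $\Psi=(\Phi'/\ell)'$. The reflected field changes the polarizabilities to

$$
\chi_x^{-1}=\chi_y^{-1}=\chi_0^{-1}+k^2\Phi+\Phi'/\ell,\qquad \chi_z^{-1}=\chi_0^{-1}+2\Phi'/\ell .\tag{32}
$$

To first order in $\mathbf y$, the action changes by $\int dt\,y^j\mathcal F_j$, with $\mathcal F_j=d_i\partial_jE_i+\partial_t(\mathbf d\times\mathbf B)_j$. Consider a pair of total frequency $\nu$, in which the field creates the photon of frequency $k$. Faraday's law then gives $\mathcal F_j=\sum_id_i\,\mathcal O^j_i\mathbf E$, where

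$$
\mathcal O^j_i\mathbf E=\partial_jE_i-\frac\nu k\,(\partial_jE_i-\partial_iE_j).\tag{33}
$$

Let $H^j_{il}(k)$ be the result of applying $\mathcal O^j_i$, at $\mathbf r_0$, to the field of a unit dipole along $l$ placed at $\mathbf r_0$. The direct field does not contribute, by parity. For $j=z$ and $j=x$, the nonzero components are

$$
H^z_{zz}=-2\Psi,\qquad H^z_{xx}=H^z_{yy}=-\Psi+k(\nu-k)\Phi',\qquad H^x_{xz}=\Psi,\qquad H^x_{zx}=-\Psi-\nu k\,\Phi' .\tag{34}
$$

Let $\boldsymbol{\mathcal E}$ be the mode function that multiplies a creation operator in the absence of the atom. In the static problem, the coefficient of $a^{{\rm out}\dagger}$ in $d_i$ is $\chi_i\mathcal E_i$. Its coefficient in $\mathcal O^j_i\mathbf E$ is $O^j_i=\mathcal O^j_i\boldsymbol{\mathcal E}+\sum_lH^j_{il}\chi_l\mathcal E_l$. The matrix element of the force then gives, as in Sec. III,

$$
Z_{12}=i\,\tilde y^j(\nu)\sum_i\big[(\chi_i\mathcal E_i)_1\,(O^j_i)_2+(1\leftrightarrow2)\big].\tag{35}
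$$

In this section $\langle\dots\rangle$ is $\pi$ times the sum over modes of frequency $k$, so that $\langle\mathcal E_i(\mathbf r)\mathcal E_l^*(\mathbf r')\rangle=\mathrm{Im}\,G_{il}$. It follows that $\langle\mathcal O^j_i\boldsymbol{\mathcal E}\;\mathcal E_l^*\rangle=\mathrm{Im}\,H^j_{il}$, and Eq. (32) implies $\mathrm{Im}\,\chi_i=|\chi_i|^2\,\mathrm{Im}\,G_{ii}$. The identities used for Eq. (14) now give

$$
\begin{aligned}
\langle\chi_i\mathcal E_i(\chi_l\mathcal E_l)^*\rangle&=\delta_{il}\,\mathrm{Im}\,\chi_i,\\
\langle O^j_i(\chi_l\mathcal E_l)^*\rangle&=\mathrm{Im}(H^j_{il}\chi_l),\\
\langle|O^j_i|^2\rangle&=B^j_i+\sum_l\mathrm{Im}\big[(H^j_{il})^2\chi_l\big],
\end{aligned}\tag{36}
$$

where $B^j_i=\langle|\mathcal O^j_i\boldsymbol{\mathcal E}|^2\rangle$.

On a plane wave with direction $\mathbf n$ and polarization $\mathbf e$, the operator $\mathcal O^j_i$ produces the factor $i(\nu n_ie_j-k'n_je_i)$, with $k'=\nu-k$. The reflected wave gives $-s_is_j$ times the same factor. Summing over polarizations,

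$$
B^j_i=\frac{k^3}{4\pi}\int\frac{d^2n}{4\pi}\big[\nu^2n_i^2+k'^2n_j^2-2\nu k'\delta_{ij}n_i^2-k^2n_i^2n_j^2\big]\big[1-s_is_j\cos(2kan_z)\big].\tag{37}
$$

Integrating $\frac12|Z_{12}|^2$, we recover the form (15), with $\mu_\parallel=\mu_x$, $\mu_\perp=\mu_z$ and

$$
\boxed{\begin{aligned}\mu_j(\nu)=\frac1\pi\int_0^\nu dk\sum_i\Big\{&\,\mathrm{Im}\,\chi_i(k')\Big[B^j_i+\sum_l\mathrm{Im}\big[(H^j_{il})^2\chi_l\big]\Big](k)\\
&+\sum_l\mathrm{Im}(H^j_{il}\chi_l)(k)\;\mathrm{Im}(H^j_{li}\chi_i)(k')\Big\}.\end{aligned}}\tag{38}
$$

In free space, $H=0$ and $\sum_iB^j_i=k^3(\nu^2+k'^2)/6\pi$. Equation (38) then contains both known regimes. For weak coupling and $\nu>\Omega$, it gives

$$
\mu=\frac{e^2\,(\nu-\Omega)^3(\nu^2+\Omega^2)}{12\pi m\Omega},
$$

as in Refs. [2, 5]. For $\nu\ll\Omega$, it gives $\mu=23\,\chi_0(0)^2\nu^9/(90720\,\pi^3)$, and the photon emission rate $\mu y_0^2$ is that of Ref. [2].

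Near the mirror, Eq. (37) differs from the reflected terms printed in Ref. [5]. For example, take perpendicular motion and $a\to0$. The contribution without the Röntgen term $\dot{\mathbf r}\times\mathbf B$ is then $8/5$ of its free-space value, against $21/10$ there. Since the last bracket in Eq. (37) is at most 2, such a ratio cannot exceed 2.

The contour argument of Sec. II C applies to Eq. (38) as well. With $w=e^2/2m\Omega$, we have $\chi_i\simeq w/(k_i-k)$, where $k_i$ is the resonance pole and $\mathrm{Im}\,k_i\simeq-w\,\mathrm{Im}\,G_{ii}(\Omega)$. For $\nu$ near $2\Omega$ we obtain

$$
\mu_j=w\sum_iB^j_i(\nu-\Omega)+\frac{w^2}{2}\sum_{i,l}\mathrm{Im}\,\frac{(H^j_{il}+H^j_{li})^2}{k_i+k_l-\nu}+O(w^2),\tag{39}
$$

with $H$ evaluated at $k=\Omega$ and $\nu=2\Omega$. Unlike in the scalar case, there is a resonance for parallel motion too.

For perpendicular motion and $\Omega a\ll1$, the highest peak is at $\nu_*=2\,\mathrm{Re}\,k_x$. In this limit,

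$$
H^z_{xx}\simeq-\frac{3}{4\pi\ell^4},\qquad \mathrm{Im}\,G_{xx}\simeq\frac{\Omega^5\ell^2}{30\pi},\qquad \sum_iB^z_i\simeq\frac{8\Omega^5}{5\pi}.
$$

The $x$ and $y$ dipoles each add $w\,(H^z_{xx})^2/\mathrm{Im}\,G_{xx}$ to the kernel, so that

$$
\frac{\mu_\perp(\nu_*)}{\mu^{(1)}_\perp(\nu_*)}\simeq\frac{675}{32\,(2\Omega a)^{10}} .\tag{40}
$$

## V. Conclusions

We have obtained the vacuum decay probability of a harmonic atom moving in front of a Dirichlet or Neumann mirror, exactly in the coupling and in the trajectory. For small departures and for circular orbits it is given by single integrals. We have also found the pair amplitudes, checked that they reproduce the decay probability, and extended the small-departure results to the EM field.

Excitation of the atom with emission of one particle, and pair creation below threshold, appear as two limits of the same kernel. The exact solution also determines when lowest-order perturbation theory can be trusted. At weak coupling it is correct away from $\nu=\Omega$ and $\nu=2\Omega$. At $2\Omega$ it misses a resonance whose relative height does not vanish with the coupling, and is very large close to the mirror. For a Neumann plane, there is no ground state at all below a critical distance.

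These results rely on a prescribed trajectory, a lossless mirror and a harmonic internal spectrum. The last assumption is essential for the resonance, which is absent in a two-level atom. It is therefore more relevant to vibrational modes or small resonant particles than to electronic transitions. Losses in the mirror, and finite amplitudes in the EM case, are not treated here.

## Appendix: Finiteness of the particle number

We show that, for the trajectories of Sec. II A and under condition (5),

$$
|\beta_{\mathbf k\mathbf k'}|\le\frac{C}{\sqrt{kk'}\,(k+k')\,(1+k+k')^2}.\tag{A1}
$$

The right-hand side is square integrable over $d^3k\,d^3k'$, so $\mathrm{Tr}\,\beta\beta^\dagger<\infty$. Constants may depend on the trajectory and on the parameters of the model, but not on the momenta.

The function $D$ has no zeros for $\mathrm{Im}\,\omega\ge0$, and behaves as $-\omega^2$ at infinity in any horizontal strip. It therefore has no zeros in $\mathrm{Im}\,\omega\ge-\eta$ for some $\eta>0$, and the static Green function decays exponentially. The operator $L$ differs from the static one only on a bounded interval $J$, chosen to contain the motion. Gronwall's inequality on $J$ then gives $|R(\tau,\tau')|\le Ce^{-\eta(\tau-\tau')}$.

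On the worldline, $\sqrt k\,u^*_{\mathbf k}$ is a bounded combination of two exponentials $e^{i\vartheta}$, where $\vartheta=kt-\mathbf p\cdot\mathbf r$ and $|\mathbf p|=k$. Because the worldline is timelike, $ck\le\dot\vartheta\le Ck$. The higher derivatives of $\vartheta$ are $O(k)$ and vanish outside $J$.

It suffices to bound $I=\int d\tau\,e^{i\vartheta}Re^{i\vartheta'}$, where $\vartheta'$ is the phase associated with $\mathbf k'$. We may assume $k'\ge k$. The opposite case follows by transposition, since $L^T$ has the same form as $L$ with time reversed.

For $k'\geq1$, choose a smooth, compactly supported function $\zeta$ equal to 1 on $J$. For $k'<1$, set $\zeta=0$. Define

$$
\psi=e^{i\vartheta'}\Big[(1-\zeta)\,\chi(-k')-\frac{\zeta}{\dot\vartheta'^2}\Big],\qquad r=L\psi-e^{i\vartheta'} .
$$

The remainder $r$ is supported in a fixed compact interval, and is bounded for $k'<1$. For $k'\ge1$, the bracket equals $-1/\dot\vartheta'^2+O(k'^{-3})$. Then $r$ is a sum of two compactly supported terms, with phases $\vartheta'(\tau)$ and $\vartheta'(\tau_r(\tau))$, whose amplitudes and their derivatives are $O(1/k')$. Both phases have derivatives of at least $ck'$, since $\tau_r$ is smooth and strictly increasing.

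Using $Re^{i\vartheta'}=\psi-Rr$, we have

$$
I=\int d\tau\,e^{i\vartheta}\psi-\int d\tau\,(R^Te^{i\vartheta})\,r .
$$

The first integral is purely oscillatory at infinity, and has no boundary terms for $k+k'>0$. One integration by parts leaves a compactly supported integrand of size $(k+k')^{-1}(1+k')^{-2}$.

In the second integral, $R^Te^{i\vartheta}$ is bounded uniformly in $k$, by the estimate on $R$. It solves a second-order equation with a bounded source, so its first two derivatives are uniformly bounded as well. For $k'\ge1$, two integrations by parts show that this integral is $O(k'^{-3})$. For $k'<1$ it is $O(1)$. This proves (A1).
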